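\documentclass[10pt]{article}
\usepackage{theorem,amsmath,amsfonts,latexsym}
\theorembodyfont{\upshape}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\E}{\mathrm{E}}

\begin{document}

\title{\large\textbf{A short proof that the erased configuration model\\
has the prescribed degree distribution}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Consider the configuration model with i.i.d.\ degrees
from a distribution $F$, made simple by deleting loops and merging
parallel edges. Britton, Deijfen and Martin-L\"of showed that, if
$F$ has finite mean, then the degree distribution of the resulting
graph converges to $F$. A short proof of this theorem is given.
Each erased edge is charged to its endpoint of larger degree. The
expected charge of a vertex can then be bounded using only its own
degree and the sum of all degrees, and the theorem follows by
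dominated convergence. No truncation, size-biased distribution or
estimate of the maximal degree is needed.
\end{abstract}

\section{Introduction}

\noindent A graph is \emph{simple} if it has neither loops nor
parallel edges. A standard way to produce a large simple graph
with degree distribution close to a given law $F$ starts from the
configuration model of Bollob\'as \cite{B} and Wormald \cite{W}:
the vertices receive independent $F$-distributed numbers of stubs,
and the stubs are paired at random. Loops are then deleted and
parallel edges merged. This lowers some of the degrees, and the
question is whether the loss is visible in the limit. Britton,
Deijfen and Martin-L\"of \cite[Theorem 2.1]{BDM} proved that it is
not, provided that $F$ has finite mean. Their theorem is the
subject of this note.\medskip

\noindent Several proofs are known. The difficulty in all of them
is that a typical vertex might send two edges to the same vertex
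of very large degree. The original proof estimates separately the
three ways in which a stub can be removed. It then uses that the
total degree grows linearly, and that the degree at the far end of
a stub converges in law to the size-biased version of $F$. The
size-biased law also underlies the coupling with a branching
process, which shows that a typical neighborhood is a tree; see
Bollob\'as and Riordan \cite[Section 2]{BR}. The textbook proof by
van der Hofstad \cite[Theorem 7.10]{H} introduces a cut-off for
the degrees, bounds the expected numbers of loops and of multiple
edges at vertices below the cut-off, and uses that the maximal
degree is $o(n)$, where $n$ is the number of vertices. The
shortest earlier argument that we know, which we regard as
folklore, pairs the stubs of one vertex in turn and bounds the
degree of each neighbor by the maximal degree. One must then prove
that the maximal degree is negligible compared with the total
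degree.\medskip

\noindent Our aim is to show that the difficulty can be avoided.
We charge every erased edge to its endpoint of \emph{larger}
degree. A vertex of degree $k$ then answers only for edges to
vertices of degree at most $k$. When its stubs are paired, there
are never more than $k^2$ stubs that can give rise to a charge,
whatever the other degrees may be. Its expected charge therefore
tends to zero as soon as the total number of stubs tends to
infinity. Since the charge is at most the degree, dominated
convergence completes the proof.\medskip

\noindent Apart from this way of counting, the ingredients are
old. Revealing a pairing one stub at a time is standard, and the
reduction to the number of vertices whose degree changes is taken
from \cite{BDM}. Ordering vertices by degree is a familiar device
in subgraph listing, see Chiba and Nishizeki \cite{CN}, although
we have not seen it used for the present problem. We mention also
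that the number of erased edges is already known to be $o(n)$.
Rates for regularly varying $F$ are given in \cite{HL,HHLS}, and a
directed version of the model is treated in \cite{CO}.\medskip

\noindent Section 2 defines the model and contains the proof. It
also records that the method covers the conditioned degrees of
\cite[Theorem 2.2]{BDM} and the deterministic degrees of \cite{H}.
Section 3 compares the argument with the earlier ones.

\section{The configuration model}

\noindent Let $D_1,D_2,\ldots$ be i.i.d.\ with distribution
$F=\{p_j;j\geq 0\}$, and put $L_n=D_1+\cdots+D_n$. For
$i=1,\ldots,n$, give the vertex $v_i$ a set of $D_i$ stubs. Choose
a pairing of the $L_n$ stubs uniformly at random and turn each
pair into an edge. If $L_n$ is odd, a uniformly chosen stub is
removed first. Equivalently, we add a dummy stub that belongs to
no vertex, pair all stubs uniformly, and discard the pair
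containing the dummy. The other parity convention in \cite{BDM} is
treated in a remark below.\medskip

\noindent We use only one property of a uniform pairing. Given
some of its pairs, the remaining \emph{free} stubs are paired
uniformly, so the partner of a free stub is uniform among the
other free stubs.

\subsection{The erased configuration model}

\noindent Erase all loops, and all but one edge in each family of
parallel edges. Denote by $Z^{(n)}$ the number of erased edges and
by $N_j^{(n)}$ the number of vertices of degree $j$ in the simple
graph that remains. The degree of a uniformly chosen vertex in
this graph has distribution $F_n=\{p_j^{(n)};j\geq 0\}$, where
$p_j^{(n)}=\E[N_j^{(n)}]/n$.

\begin{theorem}[Britton, Deijfen and Martin-L\"of]\label{th:main}
Suppose that $\E[D_1]<\infty$. Then, as $n\to\infty$,
\begin{itemize}
\item[(a)] $F_n\to F$, that is, $p_j^{(n)}\to p_j$ for every $j$;
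\item[(b)] $N_j^{(n)}/n\to p_j$ in probability for every $j$.
\end{itemize}
\end{theorem}

\noindent\textbf{Proof:} We may assume that $p_0<1$, since
otherwise there are no edges. Then $L_n\to\infty$ almost surely.
Let $R_i^{(n)}$ be the number of erased edges that join $v_i$ to a
vertex with at most $D_i$ stubs, loops at $v_i$ included. Every
erased edge is counted at an endpoint with the larger number of
stubs, so
\begin{equation}\label{eq:charge}
Z^{(n)}\leq\sum_{i=1}^nR_i^{(n)},\qquad\textrm{where }
0\leq R_i^{(n)}\leq D_i.
\end{equation}

\noindent Condition on $D_1,\ldots,D_n$ and write $k=D_1$. Reveal
the partners of the free stubs of $v_1$ one at a time, which takes
at most $k$ steps, and regard the first of any parallel edges as
the one that is kept. A step adds one to $R_1^{(n)}$ only if the
partner belongs to $v_1$, or to an already revealed neighbor with
at most $k$ stubs. These are at most $k$ vertices with at most $k$
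stubs each, whereas the partner is uniform among more than
$L_n-2k$ stubs. Summing over the steps gives
\begin{equation}\label{eq:key}
\E\big[R_1^{(n)}\,\big|\,D_1,\ldots,D_n\big]\leq
\frac{D_1^3}{L_n-2D_1}\qquad\textrm{when }L_n>2D_1.
\end{equation}
The left hand side thus tends to 0 almost surely, and by
(\ref{eq:charge}) it never exceeds the integrable variable $D_1$.
By symmetry and dominated convergence,
\begin{equation}\label{eq:few}
\E\big[Z^{(n)}\big]/n\leq\E\big[R_1^{(n)}\big]\to 0.
\end{equation}

\noindent Each erased edge changes at most two degrees, and the
parity correction changes at most one. Hence
$$
\big|N_j^{(n)}-\#\{i\leq n:D_i=j\}\big|\leq 2Z^{(n)}+1.
$$
Part (b) follows from (\ref{eq:few}), Markov's inequality and the
law of large numbers, and part (a) follows from (b) by bounded
convergence.\hfill$\Box$\medskip

\noindent\textbf{Remark} Instead of removing a stub, one may
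redraw the degrees until $L_n$ is even, whenever this is possible.
If $F$ is concentrated on one parity, nothing is redrawn.
Otherwise we are conditioning on an event of probability at least
$\min\{P(D_1\textrm{ even}),P(D_1\textrm{ odd})\}>0$, as is seen
by fixing $D_2,\ldots,D_n$. Such conditioning preserves
convergence in probability, so (b) still holds, and with it
(a).\medskip

\noindent It is also shown in \cite{BDM} that no moment assumption
is needed if the numbers of stubs are conditioned to be at most
$n^a$, where $a<1$. Write $F_{n,a}$ and $N_j^{(n,a)}$ for the
analogues of $F_n$ and $N_j^{(n)}$ in that model.

\begin{theorem}[Britton, Deijfen and Martin-L\"of]\label{th:cond}
Let $F$ be arbitrary and let $0<a<1$. Then, as $n\to\infty$,
\begin{itemize}
\item[(a)] $F_{n,a}\to F$;
\item[(b)] $N_j^{(n,a)}/n\to p_j$ in probability for every $j$.
\end{itemize}
\end{theorem}

\noindent Here a bound on the maximal degree is part of the model,
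so the count behind (\ref{eq:key}) works without any charging. The
details are included in the Appendix for completeness.

\subsection{Deterministic degrees}

\noindent The estimate (\ref{eq:key}) holds for every fixed degree
sequence. The proof therefore does not owe its brevity to the
independence of the degrees, and it also gives the version of the
theorem found in \cite{H}.

\begin{prop}
For each $n$, let the numbers of stubs be deterministic integers
$d_1,\ldots,d_n\geq 0$, which may depend on $n$, with sum $L_n$.
Suppose that $\#\{i:d_i=j\}/n\to p_j$ for every $j$ and that
$L_n/n\to\sum_jjp_j<\infty$. Then (a) and (b) of Theorem
\ref{th:main} hold.
\end{prop}

\noindent\textbf{Proof:} As before, it suffices to show that
$\E[Z^{(n)}]=o(n)$. If $p_0=1$, then $Z^{(n)}\leq L_n=o(n)$.
Otherwise $L_n\to\infty$. Fix $K$ and apply (\ref{eq:charge}),
together with (\ref{eq:key}) for each vertex with $d_i\leq K$. For
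large $n$ this gives
$$
\frac{\E[Z^{(n)}]}{n}\leq\frac{K^3}{L_n-2K}
+\frac1n\Big(L_n-\sum_{i:\,d_i\leq K}d_i\Big).
$$
The right hand side converges to $\sum_{j>K}jp_j$, which tends to
0 as $K\to\infty$.\hfill$\Box$

\section{Concluding comments}

\noindent The earlier proofs described in the introduction bound
the loss suffered by a vertex of moderate degree $k$. No such
bound depending only on $k$ and $L_n$ can tend to zero for
$k\geq 2$, since one other vertex might hold half of all the
stubs. These proofs therefore need a second stage that controls
the large degrees, through the size-biased law, a cut-off or the
maximal degree. For the charge, a bound depending only on $k$ and
$L_n$ does exist, namely (\ref{eq:key}), and the second stage
disappears.\medskip

\noindent As a result, all that the proof of Theorem \ref{th:main}
needs to know about $L_n$ is that it tends to infinity. Loops and
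parallel edges are handled by a single count. The finite mean is
used exactly once, to make $D_1$ a dominating variable. The
estimate (\ref{eq:key}) is crude, however, and for rates of
convergence under power law tails we refer to \cite{HL,HHLS}.

\section*{Appendix}

\noindent\textbf{Proof of Theorem \ref{th:cond}:} We may assume
that $p_r>0$ for some $r\geq 1$ and that $n^a\geq r$. Put
$D_i^{n,a}=D_i$ if $D_i\leq n^a$, and otherwise let $D_i^{n,a}$ be
an independent sample from $F$ conditioned on $[0,n^a]$. These
variables are i.i.d.\ with the required conditioned law. Almost
surely, $D_1^{n,a}=D_1$ for all large $n$, and the sum
$L_{n,a}=\sum_{i\leq n}D_i^{n,a}$ satisfies
$$
L_{n,a}\geq\#\{i\leq n:D_i=r\}\sim p_rn.
$$
Let $B_n$ be the event that $v_1$ is an endpoint of an erased
edge. Condition on the numbers of stubs, write $k=D_1^{n,a}$, and
reveal the partners of the stubs of $v_1$ in at most $k$ steps.
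For $B_n$ to occur, some step must hit $v_1$ or an already
revealed neighbor, and these vertices have at most $kn^a$ stubs
together. When $L_{n,a}>2k$, the conditional probability of $B_n$
is thus at most $k^2n^a/(L_{n,a}-2k)$, which tends to 0 almost
surely. Hence $P(B_n)\to 0$ by bounded convergence.\medskip

\noindent The expected number of vertices $v_i$ whose final degree
differs from $D_i$ is at most
$$
nP(D_1>n^a)+nP(B_n)+1=o(n),
$$
and (b) and (a) follow as in Theorem \ref{th:main}. The remark on
parity applies here too, because
$P(D_1^{n,a}\textrm{ even})\to P(D_1\textrm{ even})$.\hfill$\Box$

\end{document}
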